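\documentclass[preprint,pra]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Measurement-device-independent quantum key distribution beyond the
twin-field rate with slow nitrogen vacancy centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Memory-assisted measurement-device-independent quantum key distribution
(MA-MDI-QKD) is meant to outperform systems without quantum memories. Spin
memories are slow, however, and twin-field QKD now offers the same loss
scaling at gigahertz clock rates. Here we give a scheme in which one attempt
of a nitrogen vacancy (NV) center makes use of up to a million laser pulses
from a user. With $m$ centers at one site, the loss-limited key rate per
second at long distances is of order $\sqrt{mFp_c/\tau}\,\eta^{1/4}$. In this
expression $F$ is the users' pulse rate, $p_c$ the collection efficiency,
$\tau$ the heralding and reset time, and $\eta$ the total transmittance. This
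improves on earlier fourth-root schemes by a factor of order $\sqrt{F\tau/m}$,
about 900 for one center at 1000~km. We prove that it is optimal, up to a
constant, among heralded protocols on the same layout. A single ideal NV
center then passes gigahertz twin-field QKD near 880~km and the single-repeater
bound near 1225~km, in bits per second. No minimum cooperativity is needed.
We prove security against general attacks, and give the asymptotic key rate
in closed form with dark counts, mode mismatch, and decoherence included.
\end{abstract}
\maketitle

\section{Introduction}

Quantum key distribution (QKD) over long distances, with no trusted relay on
the way, is one of the main reasons to build quantum repeaters. The smallest
step towards them is memory-assisted measurement-device-independent QKD
(MA-MDI-QKD), in which the users only send light and a single untrusted site
holds quantum memories \cite{MA}. Lo Piparo, Razavi, and Munro \cite{LRM}
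asked whether nitrogen vacancy (NV) centers at that site could give more key
per second than a no-memory link clocked at 1~GHz. They found an advantage
between about 300 and 500~km, for centers that cycle at tens of megahertz in
cavities with a cooperativity of order one. None of the slower, cavity-free
setups that they examined gave any advantage.

The idea has since been reduced to one NV center \cite{singleNV}, demonstrated
with a silicon vacancy center \cite{Bhaskar}, and extended to other memories
and encodings \cite{recent}. With one intermediate node, the rate can scale at
best as $\sqrt\eta$, where $\eta$ is the total transmittance \cite{Pirandola}.
Twin-field QKD reaches this scaling with no memory and at the full speed of a
laser modulator \cite{TF,PM}, and it has been run over 1002~km \cite{Liu}.
The no-memory benchmark is thus much harder to beat than it was in \cite{LRM}.

The best scaling known for one memory site is $\eta^{1/4}$. Rozp\k{e}dek
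{\em et al.} \cite{Rozpedek} and Schmidt and van Loock \cite{SvL} obtain it by
placing a single-photon interference station between each user and the
memories. In these schemes one memory attempt meets one user pulse. The memory
must then wait for a signal from the station, which lowers the clock rate of
the whole system to around a kilohertz. The station can be put next to the
memories to remove the wait \cite{vanDam}, but the scaling then returns to
$\sqrt\eta$. Winnel {\em et al.} \cite{Winnel} keep the optical clock rate in
an all-photonic chain by sending classical messages faster than light travels
in fiber. Their scaling approaches $\eta^{2/5}$.

Our main contribution is a scheme that has the $\eta^{1/4}$ scaling and whose
effective clock rate is the {\em geometric mean} of the laser rate and the
memory rate. A spin scatters a fraction of a photon over a window as long as
the heralding delay, and this light interferes with every user pulse in the
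window. The user's side of the link can then tolerate much more loss, so the
station can be moved towards the memory. We derive the key rate exactly, and
we show that no heralded protocol on this layout improves on it by more than
a constant factor. The rate depends on the spin--photon interface only through
the square root of its collection efficiency. In particular, the cooperativity
threshold of \cite{LRM} disappears. We also prove security for users who have
only lasers, whereas the users in \cite{SvL} need cat states or light--matter
entanglement.

Several ingredients are known. The link based on spin-dependent coherent
states comes from \cite{hybrid,SvL}, and the use of a nuclear spin for storage
from \cite{singleNV,Rozpedek}. Sharing one emitter's light among many
single-click trials is the quantum multiplexing of Propp {\em et al.}
\cite{Propp}. Tissot {\em et al.} \cite{Tissot} use a temporal form of it to
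connect an ion to a broadband pair source. What we add is the use of this
effect to convert heralding delay into distance, the resulting rate law with
its converse, and the security proof.

Section~\ref{sec:basics} fixes the layout and the benchmarks.
Section~\ref{sec:scheme} describes the interface, with and without a cavity,
and the protocol. Section~\ref{sec:rate} gives the key rate, its optimality,
and some examples, and Sec.~\ref{sec:conc} concludes. The longer derivations
are in the appendices.

\section{MDI-QKD with slow memories: The setting}
\label{sec:basics}

Alice and Bob are joined by a fiber of length $L$ and transmittance
$\eta=e^{-L/L_{\rm att}}$. Each sends $F$ single-mode pulses per second.
Three no-memory benchmarks, in bits per second, are
\begin{equation}
R_0=-F\log_2(1-\eta),\qquad R_{\rm TF}\simeq0.0714\,F\sqrt\eta,\qquad
R_1=-F\log_2(1-\sqrt\eta).
\end{equation}
Here $R_0$ bounds every repeaterless protocol \cite{PLOB}, and $R_{\rm TF}$ is
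the high-loss rate of phase-matching twin-field QKD with perfect devices
\cite{PM}. The single-repeater bound $R_1$ applies to every protocol with one
intermediate node \cite{Pirandola}. That includes the scheme of \cite{LRM} and
all twin-field protocols with a single relay.

We use the layout of \cite{Rozpedek,SvL}, with the position of the stations
left free:
\[
\text{Alice}\xrightarrow{\;L/2-\ell\;}\text{station}
\xleftarrow{\;\ell\;}\text{memory node}\xrightarrow{\;\ell\;}
\text{station}\xleftarrow{\;L/2-\ell\;}\text{Bob}.
\]
The arrows show the direction of the light. Each station has a balanced beam
splitter and two photon counters, each with efficiency $\eta_D$ and Poissonian
dark counts at rate $D$. The node has $m$ NV centers. Each center provides an
electron spin, which interacts with light, and one nuclear spin. Neither the
node nor the stations are trusted.

Let $p_c$ be the efficiency with which light from a center enters the fiber,
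including frequency conversion and switching. The probabilities of detecting
a photon from a user and from a spin are, respectively,
\begin{equation}
p_u=\eta_De^{-(L/2-\ell)/L_{\rm att}},\qquad
p_s=\eta_Dp_ce^{-\ell/L_{\rm att}}.
\end{equation}
Their product, $p_up_s=\eta_D^2p_c\sqrt\eta$, does not depend on $\ell$.
Light and classical messages both travel at the fiber speed $c$. After it
stops emitting, a spin is unavailable for a time
\begin{equation}
\tau=2\ell/c+\tau_{\rm init},
\end{equation}
during which it waits for the station's message and is initialized again.

If one attempt meets one user pulse, its useful success probability is of
order $\min\{p_u,p_s\}\le\sqrt{p_up_s}$. If it meets $N$ pulses, we will find
$\min\{Np_u,p_s\}$ instead. A suitable $\ell$ makes this equal to
$\sqrt{Np_up_s}$. Since $N=F\tau$ pulses only double the duration of an
attempt, the gain is of order $\sqrt{F\tau}$. It remains to show that the user
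can send so many photons in one attempt without spoiling the heralded state,
and that the key is secure.

\section{Long-window loading of NV centers}
\label{sec:scheme}

We label the electron states $|s_0\rangle$ and $|s_{+1}\rangle$ by $z=+1$ and
$z=-1$. A weak laser drives a spin-conserving optical transition of
$|s_0\rangle$ during a window of $N$ time slots, of total duration $W=N/F$.
In our examples, less than one photon is scattered in a microsecond or more,
so we use the linear response of the center.

The outgoing modes are then in a coherent state with amplitude vector
$\mathbf b_0+z\mathbf b$. We write $\nu=\|\mathbf b\|^2$, and $p_c$ is the
fraction of this weight that lies in the fiber. The part of $\mathbf b_0$ in
the fiber is canceled by interference with the drive laser. Its other parts
contribute a known phase to the spin, which can be undone. For a spin prepared
in an equal superposition, the interface is therefore equivalent to the state
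\begin{equation}
\frac{1}{\sqrt2}\left(|s_0\rangle|\sqrt\nu\rangle
+|s_{+1}\rangle|{-\sqrt\nu}\rangle\right),
\label{eq:cat}
\end{equation}
followed by a pure loss of transmittance $p_c$. The optical mode in
Eq.~\eqref{eq:cat} is spread evenly over the $N$ slots.

\subsection{NV centers without a cavity}

Suppose that $|s_0\rangle$ scatters $\bar n$ photons on average and
$|s_{+1}\rangle$ scatters none. Then $\mathbf b$ is half the scattered field,
so $\nu=\bar n/4$. The efficiency $p_c$ is the probability that a scattered
photon enters the fiber coherently, in the zero-phonon line. Photons in the
phonon sideband count as loss, because they affect the spin only through the
amplitude for emitting none of them.

\subsection{Cavity-enhanced NV centers}

Consider the resonant one-sided cavity of \cite{LRM}, with cooperativity $C$
and with the transition of $|s_{+1}\rangle$ far detuned. The reflection
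amplitudes for $z=\pm1$ are $r_+=(2C-1)/(2C+1)$ and $r_-=-1$
\cite{cavity,LRM}. For $z=+1$, a fraction $1-r_+^2=8C/(2C+1)^2$ of the light is
scattered out of the cavity. For each incident photon, $\|\mathbf b\|^2$ thus
receives $(r_+-r_-)^2/4=4C^2/(2C+1)^2$ from the reflected mode and
$2C/(2C+1)^2$ from the scattered modes. Hence
\begin{equation}
p_c=\eta_{\rm conv}\frac{2C}{2C+1},
\end{equation}
where $\eta_{\rm conv}$ accounts for losses outside the cavity. In \cite{LRM},
the imbalance $|r_+|\ne|r_-|$ causes errors and sets a minimum value for $C$.
Here it only changes $\mathbf b_0$, which is canceled, and the value of $p_c$.

\subsection{The proposed scheme}
\label{sec:protocol}

{\em Encoding:} Fix an intensity $\mu\le0.15$, an integer $k$, and a small
probability $t$. Each user chooses the type of each pulse independently.
\begin{itemize}
\item With probability $q=1-(k+1)t$ it is a key pulse $|a\sqrt\mu\rangle$,
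where the random sign $a=\pm1$ is the raw key bit.
\item For each $j=0,\dots,k-1$, with probability $t$ it is a test pulse
$|{\pm i\sqrt{j\mu}}\rangle$, whose random sign is never disclosed.
\item With probability $t$ it is a thermal pulse of mean photon number one.
This is a coherent state with a Gaussian random amplitude that is never
disclosed.
\end{itemize}
As in twin-field QKD, the lasers share a phase reference, which may be public.

{\em Loading:} A center prepares the state in Eq.~\eqref{eq:cat} and sends the
light to one station, where it overlaps with $N$ user pulses. The intensities
are balanced so that
\begin{equation}
N\mu p_u=\nu p_s\equiv g.
\end{equation}
The attempt succeeds if the whole window contains exactly one count. The
station reports the slot and the detector, $y=\pm1$. Each center makes one
attempt per period
\begin{equation}
T=\max\{W+\tau,\;mW\},
\end{equation}
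and the windows of different centers are staggered so that they do not overlap.

{\em Readout:} A center first tries Alice's link until it succeeds, and moves
the electron state to its nuclear spin. It then tries Bob's link until it
succeeds. Finally it performs a Bell-state measurement (BSM) on its two spins,
which is deterministic within one NV center \cite{Pfaff}. The node announces an
{\em entry}, consisting of the two slots and two signs. The sign $s_Z$ is the
$ZZ$ outcome times the two detector signs, and $s_X$ is the $XX$ outcome.

{\em Post-processing:} When the run is over, the users check that no pulse
occurs in two entries, and they disclose the types of their pulses. Entries
with two key pulses form the raw key, and Bob multiplies his bit by $s_Z$.
The other entries bound the phase error rate, as described in
Appendix~\ref{app:security}. Error correction and privacy amplification follow.

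\section{Key rate analysis}
\label{sec:rate}

We model the honest devices as follows. The two fields at a station interfere
with visibility $v$, and each detector has on average $d=DW$ dark counts per
window. As in \cite{LRM}, the stored qubit depolarizes with a time constant
$T_2$, which here refers to the nuclear spin while the electron is in use.
All other local errors, including gate errors and electron decoherence, are
described by one depolarizing factor $\lambda$ per entry. The transfer and the
BSM add a mean time $t_g$ per entry. This model is used only to predict the
rate. Security does not depend on it.

\medskip\noindent
{\bf Result 1.} {\em The scheme of Sec.~\ref{sec:protocol} is secure against
general attacks. For a long run, with suitable $k$ and $t$, its key rate per
second comes arbitrarily close to
\begin{equation}
R=\frac{m}{2T/P+t_g}\left[1-h(e_X)-fh(e_Z)\right].
\label{eq:rate}
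\end{equation}
Here $h$ is the binary entropy, $f$ is the inefficiency of error correction,
and
\begin{align}
P&=2(g+d)e^{-2(g+d)},&
\Lambda&=\frac{\lambda P}{e^{T/T_2}-1+P},\nonumber\\
e_Z&=\tfrac12\left(1-\Lambda V_Z^2\right),&
V_Z&=\frac{vg}{g+d},\label{eq:terms}\\
e_X&=\tfrac12\left(1-\Lambda V_X^2\right),&
V_X&=\frac{g-d}{g+d}\,e^{-2\mu(1-p_u)-2\nu(1-p_s)}.\nonumber
\end{align}}

Appendix~\ref{app:link} derives Eq.~\eqref{eq:terms}, and
Appendix~\ref{app:security} proves security. The important feature is the
exponent of $V_X$. A user sends $N\mu$ photons during an attempt, which may be
tens of thousands, and almost all of them are lost. Yet only the intensity
$\mu$ of the heralded pulse enters the phase error rate.

To see how good this rate is, we call a protocol on the layout of
Sec.~\ref{sec:basics} {\em heralded} if it has the following form. Each user
sends at most $F$ modes per second, in arbitrary states, through the pure loss
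$p_u$. The node has $2m$ qubits, and each of them starts at most one attempt
per time $\tau$. In an attempt, the qubit and any number of optical modes are
freshly prepared in a state that may depend on the public record, and the modes
are sent to one station through the pure loss $p_s$. Since the node is
untrusted, the eavesdropper holds a purification of this state. No other light
is exchanged. Local operations and classical communication are otherwise
unrestricted, and the users and stations may have ideal quantum computers.
This class contains our scheme and the four-segment schemes of
\cite{Rozpedek,SvL}. At $\ell=0$ it contains the cavity scheme of \cite{LRM}.

\medskip\noindent
{\bf Result 2.} {\em Let $F\tau/m$ be a positive integer, let $p_u\le1/2$, and
define
\begin{equation}
B=\min\{Fp_u,\;mp_s/\tau\}.
\end{equation}
No heralded protocol yields more than $2B$ secret bits per second. In the
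loss-limited case, $v=\lambda=f=1$ and $D=t_g=1/T_2=0$, our scheme achieves at
least $B/125$.}

\medskip
The upper bound is proved in Appendix~\ref{app:converse}. For the lower bound,
take $N=F\tau/m$, so that $T\le2\tau$. Also take
$g=0.05\min\{Np_u,p_s\}=0.05\,\tau B/m$. Then $\mu$, $\nu$, and $g$ are all at
most $0.05$. It follows that $e_Z=0$, $e_X\le(1-e^{-0.4})/2$, and
$P\ge2ge^{-0.1}$. The bracket in Eq.~\eqref{eq:rate} exceeds $0.354$, and so
\begin{equation}
R\ge0.354\,\frac{mP}{4\tau}\ge0.354\times0.025\,e^{-0.1}B>\frac{B}{125}.
\end{equation}

We can now choose the position of the stations. The first term in $B$ increases
with $\ell$ and the second decreases, so $B$ is largest where they are equal:
\begin{equation}
\tau\,e^{2\ell/L_{\rm att}}=\frac{mp_c}{F\sqrt\eta}.
\label{eq:position}
\end{equation}
This equation has a solution $\ell_*\ge0$ as soon as
$F\sqrt\eta\,\tau_{\rm init}\le mp_c$. Let $\tau_*$ be the corresponding delay.
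Because $F\tau_*\ge m$, we have $\ell_*\le L/4$, so $\tau_*$ grows at most
linearly with $L$. At this position $B$ is the geometric mean of its two terms,
\begin{equation}
B_*=\eta_D\sqrt{\frac{mFp_c}{\tau_*}}\;\eta^{1/4}
=\eta_D\,e^{\ell_*/L_{\rm att}}\,F\sqrt\eta .
\label{eq:law}
\end{equation}

Equation~\eqref{eq:law} has three consequences. First, $B_*/R_1$ grows without
bound with $L$. For every $p_c>0$ and every finite $\tau_{\rm init}$, one
loss-limited NV center therefore beats the single-repeater bound, in bits per
second, beyond some distance. Second, the long window is necessary. If a user
sends only $O(1)$ modes per attempt, the upper bound applies with
$F=O(m/\tau)$ and gives a rate $O(m\sqrt{p_up_s}/\tau)$. For comparable delays,
this is smaller than Eq.~\eqref{eq:law} by a factor of order $\sqrt{F\tau/m}$.
Third, the mean storage time $T/P$, and with it the required coherence time,
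falls by the same factor by which the rate rises.

\subsection{Numerical examples}

All numbers below are direct evaluations of the formulas above. We take
$F=1$~GHz, $L_{\rm att}=25$~km, and the cavity-free initialization time
$\tau_{\rm init}=7~\mu$s from \cite{LRM}, together with $c=2\times10^5$~km/s.

Consider first one loss-limited center with $p_c=\eta_D=1$. At $L=1000$~km,
Eq.~\eqref{eq:position} gives $\ell_*\simeq80$~km and $\tau_*\simeq0.81$~ms.
Then $B_*\simeq50.5~{\rm s}^{-1}$ and $R\ge0.40$~b/s. The two-qubit scheme of
\cite{SvL}, with perfect devices and both detectors in use, gives about
$0.024\,\eta^{1/4}$ bits per attempt. With one attempt every $L/2c=2.5$~ms,
that is $4.4\times10^{-4}$~b/s, about 900 times less. Our guaranteed rate
$B_*/125$ passes $R_{\rm TF}$ when $e^{\ell_*/L_{\rm att}}\simeq8.9$, which
happens at $L\simeq880$~km. It passes $R_1$ when
$e^{\ell_*/L_{\rm att}}\simeq180$, at $L\simeq1225$~km. By
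Eq.~\eqref{eq:position}, using $m$ centers shortens both distances by
$2L_{\rm att}\ln m$.

\begin{table}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & (a) no cavity & (b) $C=1$ & (c) $C=50$ & (d) $C=50$\\
\hline
Distance, $L$ (km) & 600 & 900 & 1000 & 1000\\
Centers, $m$ & 1 & 10 & 1 & 10\\
Collection, $p_c$ & $6.8\times10^{-4}$ & 0.45 & 0.67 & 0.67\\
Coherence time, $T_2$ (s) & 10 & 10 & 60 & 60\\
Dark counts, $D$ (cps) & 1 & 0.02 & 0.02 & 0.02\\
\hline
Station position, $\ell$ (km) & 0 & 70 & 80 & 100\\
Pulses per window, $N$ & $10^3$ & $8\times10^4$ & $5\times10^5$ & $1.12\times10^5$\\
$g$ & $6.32\times10^{-5}$ & $10^{-3}$ & $1.25\times10^{-3}$ & $5.5\times10^{-4}$\\
$\mu$, $\nu$ & 0.011, 0.100 & 0.054, 0.039 & 0.053, 0.049 & 0.047, 0.048\\
\hline
Storage time, $T/P$ (s) & 0.062 & 0.40 & 0.52 & 1.02\\
$e_X$ & 0.204 & 0.173 & 0.183 & 0.172\\
$e_Z$ at $v=1$ & 0.0233 & 0.0256 & 0.0170 & 0.0172\\
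$R$ at $v=1$ (b/s) & 0.68 & 1.7 & 0.16 & 0.95\\
$R$ at $v=0.99$ (b/s) & 0.23 & 1.0 & 0.10 & 0.65\\
\hline
$R_0$ (b/s) & 0.054 & $3.3\times10^{-7}$ & $6.1\times10^{-9}$ & $6.1\times10^{-9}$\\
$R_{\rm TF}$ (b/s) & 440 & 1.1 & 0.15 & 0.15\\
\hline
\end{tabular}
\caption{\label{tab}Values of Eq.~\eqref{eq:rate} with $\lambda=0.99$,
$f=1.16$, and $t_g=2$~ms. The values $\eta_D=0.93$, $\eta_{\rm conv}=0.68$,
$T_2=10$~s, $D=1$~cps, and the cavity-free collection efficiency of $10^{-3}$
before conversion are those of \cite{LRM}. The lower dark count rate is that of
\cite{Liu}, and nuclear coherence of up to a minute is reported in
\cite{Bradley}. The benchmarks $R_0$ and $R_{\rm TF}$ assume perfect devices.}
\end{table}

Table~\ref{tab} includes noise. Column (a) is a cavity-free center with the
collection efficiency and initialization time for which \cite{LRM} found no
advantage. It exceeds the repeaterless bound at 1~GHz by a factor of twelve
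at $v=1$, although it stays far below twin-field QKD. Columns (b) and (c)
modestly exceed the perfect-device twin-field rate at $v=1$, and fall just
below it at $v=0.99$. Column (d) exceeds it by a factor of four to six, at
twice the largest distance for which \cite{LRM} anticipated an advantage.
None of these noisy examples reaches $R_1$.

\section{Conclusions and discussions}
\label{sec:conc}

A slow memory does not have to set the clock rate of an MA-MDI-QKD system.
When each attempt overlaps with a long train of user pulses, the key rate is
governed by the geometric mean of the laser and memory rates, and it keeps the
$\eta^{1/4}$ scaling. The scheme needs no single-photon source and works at any
cooperativity. Replacing its beam splitters by ideal quantum computers could
improve the loss-limited rate only by a constant factor.

These results have limits. Our rates are asymptotic, as are those of \cite{LRM}
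and the benchmarks. The estimate in Appendix~\ref{app:security} holds for finite
runs, but its weights are large, and we do not claim a finite-key advantage.
The scheme needs phase stabilization of the kind used in twin-field QKD. The
examples also assume that the nuclear spin keeps its coherence through hundreds
to thousands of electron resets, and they combine values that have been
reported in separate systems.

The converse applies only to heralded protocols as defined above. It does not
cover layouts with further sources or memory sites. In particular, the idealized
chains of \cite{Winnel} have a worse exponent than ours but a larger prefactor,
and they are ahead at the distances in Table~\ref{tab}. They assume
nondemolition photon detection, large-scale multiplexing, and a faster classical
channel. Within the heralded class, the scaling with $\eta$, $F$, $m$, $\tau$,
and $p_c$ is now determined. The best constant, between $1/125$ and $2$,
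remains open.

\appendix

\section{The heralded state}
\label{app:link}

Here we derive Eq.~\eqref{eq:terms} for windows that contain only key pulses.
We describe each key pulse by the state
$\sum_a|a\rangle|a\sqrt\mu\rangle/\sqrt2$, where the user keeps a virtual qubit
whose $Z$ value is $a$. We move the detector loss in front of the beam splitter.

Fix the signs $a_1,\dots,a_N$ and $z$. In slot $i$, the user's field arrives
with amplitude $a_i\sqrt{g/N}$ in a normalized mode $\phi$. The spin's field
arrives with amplitude $z\sqrt{g/N}$ in a mode $\phi'$, and
$v={\rm Re}\langle\phi,\phi'\rangle$. Detector $y$ receives a coherent state with
\begin{equation}
\beta_{i,y}=\sqrt{\frac{g}{2N}}\,(a_i\phi+yz\phi'),\qquad
\|\beta_{i,y}\|^2=\frac gN\,(1+v\,ya_iz).
\end{equation}
Summed over slots and detectors, the mean photon number is $2g$ for every
choice of signs.

Consider the event that the only count is in slot $i$ and detector $y$. Its
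measurement operator is $e^{-2d}[\Pi_{i,y}+(d/N)\Pi_0]$. Here $\Pi_0$ projects on
the vacuum, and $\Pi_{i,y}$ projects on one photon at $(i,y)$ and none elsewhere.
The matrix element of this operator between the coherent states belonging to two
choices of signs is
\begin{equation}
e^{-2(g+d)}\left[\langle\beta'_{i,y},\beta_{i,y}\rangle+d/N\right].
\label{eq:element}
\end{equation}

For identical choices, Eq.~\eqref{eq:element} equals
$e^{-2(g+d)}[g(1+v\,ya_iz)+d]/N$. Averaging over the signs and summing over the
$2N$ events gives $P$. Weighting the same expression by $ya_iz$ gives, conditional
on the event,
\begin{equation}
\langle y\,Z_iZ_{\rm spin}\rangle=V_Z.
\end{equation}

The operator $X_iX_{\rm spin}$ connects each choice of signs to the one in which
$a_i$ and $z$ are reversed and all other signs are unchanged. For these two
choices $\beta'_{i,y}=-\beta_{i,y}$, so the average of Eq.~\eqref{eq:element} is
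$e^{-2(g+d)}(d-g)/N$. This must be multiplied by the overlaps of the lost light.
Pulse $i$ contributes $e^{-2\mu(1-p_u)}$, and the light from the spin contributes
$e^{-2\nu(1-p_s)}$. The other $N-1$ pulses contribute a factor of one, because
their signs are the same in both choices. Therefore
\begin{equation}
\langle X_iX_{\rm spin}\rangle=-V_X.
\end{equation}

The two links are independent, and the BSM measures $ZZ$ and $XX$ on the two
spins. The virtual qubits $A$ and $B$ of the two heralded pulses thus satisfy
$\langle s_ZZ_AZ_B\rangle=V_Z^2$ and $\langle s_XX_AX_B\rangle=V_X^2$.
Depolarization multiplies both correlations by the same factor. The nuclear spin
waits for $n\ge1$ periods with probability $P(1-P)^{n-1}$, so this factor is on
average
\begin{equation}
\lambda\sum_{n\ge1}P(1-P)^{n-1}e^{-nT/T_2}=\Lambda .
\end{equation}
This gives $e_Z$ and $e_X$. Each center needs on average $2/P$ attempts per
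entry, which gives the prefactor in Eq.~\eqref{eq:rate}.

\section{Security with laser pulses}
\label{app:security}

We let the eavesdropper, Eve, control the fibers, the stations, and the node.
She may measure all pulses jointly, and she chooses which pulses are paired.
Following the idea of \cite{PM,dominance}, we infer the phase errors from linear
relations among the emitted states. The relation we use extrapolates the test
pulses to the negative intensity $-\mu$.

{\em An operator identity.} Let $\alpha=\sqrt\mu$ and
$\Omega=(|\alpha\rangle\langle-\alpha|+|{-\alpha}\rangle\langle\alpha|)/2$.
Let $\rho_j$ be the state of test pulse $j$, averaged over its sign, and let
$\sigma=\sum_n2^{-n-1}|n\rangle\langle n|$ be the thermal state. We claim that
\begin{equation}
\Omega=\sum_{j=0}^{k-1}\gamma_j\rho_j+\Delta,\qquad
-\epsilon\sigma\le\Delta\le\epsilon\sigma,
\label{eq:identity}
\end{equation}
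where
\begin{equation}
\gamma_j=(-1)^j\binom{k}{j+1}e^{(j-1)\mu},\qquad
\epsilon=2\left(2\mu e^{2\mu}\right)^k .
\end{equation}
To prove this, define
\begin{equation}
G(u)=\sum_{l\ge0}(-u)^lG_l,\qquad
G_l=\sum_{n+n'=2l}\frac{(-1)^n|n\rangle\langle n'|}{\sqrt{n!\,n'!}} .
\end{equation}
Expanding the coherent states in the number basis gives
$\rho_j=e^{-j\mu}G(j\mu)$ and $\Omega=e^{-\mu}G(-\mu)$. The $k$th finite
difference of $G$ is
\begin{equation}
\sum_{j=0}^k(-1)^j\binom kjG\big((j-1)\mu\big)
=(-1)^k\int_{[0,\mu]^k}G^{(k)}(u_1+\dots+u_k-\mu)\,d^ku .
\label{eq:difference}
\end{equation}
Solving for the $j=0$ term gives the equality in Eq.~\eqref{eq:identity}, with
$\Delta$ equal to $e^{-\mu}$ times the right-hand side of
Eq.~\eqref{eq:difference}.

The Hermitian matrix $\sigma^{-1/2}G_l\sigma^{-1/2}$ has at most one nonzero
entry in each row and column. These entries have modulus
$2^{l+1}/\sqrt{n!\,n'!}\le2^{l+1}/l!$, which therefore bounds its norm.
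Differentiating the series term by term gives
\begin{equation}
\|\sigma^{-1/2}G^{(k)}(u)\sigma^{-1/2}\|\le2^{k+1}e^{2|u|}.
\end{equation}
The argument of $G^{(k)}$ in Eq.~\eqref{eq:difference} has modulus at most
$k\mu$, and the domain has volume $\mu^k$. Hence
$\|\sigma^{-1/2}\Delta\sigma^{-1/2}\|\le\epsilon$, as claimed.

{\em Counting phase errors.} Imagine that both users measure all their virtual
qubits in the $X$ basis, with outcomes $x=\pm1$. We give each pulse a label $\xi$
and a positive operator $\omega_\xi$, which is its state weighted by its
probability. We also define three functions of the label:
\[
\begin{array}{l|c|ccc}
\xi&\omega_\xi&\chi(\xi)&w(\xi)&r(\xi)\\ \hline
\text{key},\ x&\frac q4(|\alpha\rangle+x|{-\alpha}\rangle)
(\langle\alpha|+x\langle-\alpha|)&x&0&0\\
\text{test}\ j&t\rho_j&0&q\gamma_j/t&0\\
\text{thermal},\ \pm&\frac t2(\sigma\pm\Delta/\epsilon)&0&0&\pm q\epsilon/t
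\end{array}
\]
The two thermal operators are positive by Eq.~\eqref{eq:identity}. They sum to
$t\sigma$, so this extra sign does not change the distribution of any other
variable. Equation~\eqref{eq:identity} also gives
\begin{equation}
\sum_\xi\chi(\xi)\,\omega_\xi=q\Omega=\sum_\xi[w(\xi)+r(\xi)]\,\omega_\xi .
\label{eq:linear}
\end{equation}

The users disclose nothing until the list of entries is complete. The joint
probability of a list and of all labels is therefore
${\rm Tr}[\Pi_{\rm list}\bigotimes\omega_\xi]$, where $\{\Pi_{\rm list}\}$ is
Eve's measurement and the product runs over all pulses of both users. Condition
on a list with $M$ entries. For an entry whose pulses have labels $\xi$ and
$\xi'$, let
\begin{equation}
Y=s_X\left[\chi\chi'-(w+r)(w'+r')\right],
\end{equation}
where primes denote evaluation at $\xi'$.

Now condition also on the labels of all other pulses. The probability of
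$(\xi,\xi')$ is then proportional to
${\rm Tr}[\Pi'\,\omega_\xi\otimes\omega_{\xi'}]$ for some operator $\Pi'\ge0$.
By Eq.~\eqref{eq:linear}, the conditional mean of $Y$ is zero. Since different
entries use different pulses, the $Y$'s form a martingale difference sequence.
They are bounded by $Y_0=\max\{1,\max_\xi(w+r)^2\}$. Azuma's inequality shows
that, except with probability $\epsilon_s$,
\begin{equation}
\Big|\sum Y\Big|\le\delta\equiv Y_0\sqrt{2M\ln(2/\epsilon_s)} .
\end{equation}

From the disclosed types, the users can compute the following sums over entries:
\begin{equation}
E=\sum s_Xww',\qquad
H=\sum\left[(|w|+|r|)(|w'|+|r'|)-|ww'|\right].
\end{equation}
They satisfy $|\sum s_X(w+r)(w'+r')-E|\le H$. Let $M_K$ be the number of entries
with two key pulses, and let $M_{\rm ph}$ be the number of these with a phase
error, $s_Xxx'=-1$. Then $\sum s_X\chi\chi'=M_K-2M_{\rm ph}$. For every attack,
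except with probability $\epsilon_s$,
\begin{equation}
\left|2M_{\rm ph}-(M_K-E)\right|\le H+\delta .
\label{eq:estimate}
\end{equation}

The users fix thresholds $M_0$ and $e_0<1/2$ in advance. They abort unless
$M_K\ge M_0$ and $M_K-E+H+\delta\le2e_0M_K$. The probability of accepting with a
phase error rate above $e_0$ is then at most $\epsilon_s$. This is the hypothesis
of the standard phase-error theorem \cite{phase}. By that theorem, verified error
correction followed by universal hashing to
$M_0[1-h(e_0)]-{\rm leak}-O(\log\epsilon_s^{-1})$ bits gives an
$O(\sqrt{\epsilon_s})$-secure key. Here ``leak'' is the number of bits disclosed
in error correction.

{\em The rate with honest devices.} For fixed $k$ and $t$, the entries of each
center are independent and identically distributed. Averages per entry therefore
converge in a long run, and $\delta/M\to0$. Equation~\eqref{eq:estimate} is
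two-sided, so the users' bound exceeds the true phase error rate by at most
$(H+\delta)/M_K$.

A window contains a pulse that is not a key pulse with probability at most
$N(k+1)t$. As $t\to0$, therefore, $M_K/M\to1$, and the success probability and
error rates tend to those of Appendix~\ref{app:link}.

It remains to bound $H$. For small $t$, an attempt succeeds with probability at
least $P/2$. Its window contains a given non-key type with probability at most
$Nt$. The heralded pulse thus has that type with probability at most $2Nt/P$,
independently on the two links. Using $\sum_j|\gamma_j|\le(1+e^\mu)^k$, we find
that the mean of $H$ per entry is at most
\begin{equation}
(2N/P)^2\,\epsilon\left[2(1+e^\mu)^k+\epsilon\right].
\end{equation}
This does not depend on $t$. It tends to zero as $k\to\infty$, because
$2\mu e^{2\mu}(1+e^\mu)<0.88$ for $\mu\le0.15$. Choosing first $k$ large, then $t$
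small, and then the run long proves Result 1.

\section{Upper bound for heralded protocols}
\label{app:converse}

Limits on the rate per memory that are set by heralding delays were discussed in
\cite{Hilaire}. The bound below allows arbitrary optical states with any number
of modes. We consider two ways of dividing the system into two parties. Merging
devices into one trusted party can only increase the achievable key rate.

First separate Alice from everything else. She uses a pure-loss channel of
transmittance $p_u$ at most $F$ times per second. The secret-key capacity of this
channel with two-way classical communication is $-\log_2(1-p_u)$ \cite{PLOB}.
For $p_u\le1/2$, the rate is therefore at most $2Fp_u$.

Next separate Alice and her station from everything else. We use the squashed
entanglement $E_{\rm sq}(Q;S)=\frac12\inf I(Q;S|S')$, where the infimum is over
all extensions of the state to a further system $S'$. It is convex, additive on
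tensor products, and nonincreasing on average under local operations and
classical communication \cite{squashed}. If $K$ bits of key are distilled with
error $\epsilon_s$, then $(1-o(1))K\le E_{\rm sq}+o(1)$, where the $o(1)$ terms
depend only on $\epsilon_s$ and vanish with it \cite{Wilde}.

Quantum systems cross this division only in attempts directed to Alice's
station. Let $Q$ be the qubit in such an attempt, let $S$ be the light that
arrives, and put $J=\lfloor1/p_s\rfloor$. Splitting every emitted mode into $J$
equal parts and attenuating each part by $Jp_s\le1$ would give systems
$S_1,\dots,S_J$. Each pair $QS_j$ is in the same state as $QS$. The chain rule
gives the familiar monogamy relation \cite{squashed}
\begin{equation}
2J\,E_{\rm sq}(Q;S)\le\sum_{j=1}^JI(Q;S_j|S_1\cdots S_{j-1})
=I(Q;S_1\cdots S_J)\le2,
\end{equation}
where the last step holds because $Q$ is a qubit. Thus
$E_{\rm sq}(Q;S)\le1/J\le2p_s$. Truncating $S$ to a finite dimension is a local
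operation that changes the protocol arbitrarily little, so the
finite-dimensional properties quoted above suffice.

Conditional on the public record, each attempt appends such a state in tensor
product with what the two parties already hold. The final squashed entanglement
is therefore at most $2p_s\bar n_A$, where $\bar n_A$ is the expected number of
attempts towards Alice. The same argument on Bob's side gives $2p_s\bar n_B$.
In a run of duration $\mathcal T$ we have
$\bar n_A+\bar n_B\le2m(\mathcal T/\tau+1)$, so one of the two is at most
$m(\mathcal T/\tau+1)$. The asymptotic key rate is thus at most $2mp_s/\tau$.
Together with the first bound, this completes the proof of Result 2.

\begin{thebibliography}{99}
\bibitem{MA} C. Panayi, M. Razavi, X. Ma, and N. L\"utkenhaus, New J. Phys.
{\bf 16}, 043005 (2014); S. Abruzzo, H. Kampermann, and D. Bru\ss, Phys. Rev. A
{\bf 89}, 012301 (2014).
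\bibitem{LRM} N. Lo Piparo, M. Razavi, and W. J. Munro, Phys. Rev. A {\bf 95},
022338 (2017), arXiv:1603.03623.
\bibitem{singleNV} N. Lo Piparo, M. Razavi, and W. J. Munro, Phys. Rev. A
{\bf 96}, 052313 (2017).
\bibitem{Bhaskar} M. K. Bhaskar {\em et al.}, Nature {\bf 580}, 60 (2020).
\bibitem{recent} N. Gauriot {\em et al.}, arXiv:2611.24255; Y.-C. Yin,
C.-Y. Lai, and A. Ashikhmin, arXiv:2610.20148.
\bibitem{Pirandola} S. Pirandola, Commun. Phys. {\bf 2}, 51 (2019).
\bibitem{TF} M. Lucamarini, Z. L. Yuan, J. F. Dynes, and A. J. Shields, Nature
{\bf 557}, 400 (2018); X. Ma, P. Zeng, and H. Zhou, Phys. Rev. X {\bf 8}, 031043
(2018); M. Curty, K. Azuma, and H.-K. Lo, npj Quantum Inf. {\bf 5}, 64 (2019).
\bibitem{PM} J. Lin and N. L\"utkenhaus, Phys. Rev. A {\bf 98}, 042332 (2018).
\bibitem{Liu} Y. Liu {\em et al.}, Phys. Rev. Lett. {\bf 130}, 210801 (2023).
\bibitem{Rozpedek} F. Rozp\k{e}dek {\em et al.}, Phys. Rev. A {\bf 99}, 052330
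(2019).
\bibitem{SvL} F. Schmidt and P. van Loock, Phys. Rev. A {\bf 102}, 042614 (2020).
\bibitem{vanDam} J. van Dam {\em et al.}, arXiv:2508.14857.
\bibitem{Winnel} M. S. Winnel, S. Ju\'arez, C. Perumangatt, T. Paraiso, and
R. M. Stevenson, arXiv:2604.16174.
\bibitem{hybrid} P. van Loock {\em et al.}, Phys. Rev. Lett. {\bf 96}, 240501
(2006); K. Azuma, H. Takeda, M. Koashi, and N. Imoto, Phys. Rev. A {\bf 85},
062309 (2012).
\bibitem{Propp} T. B. Propp {\em et al.}, arXiv:2510.06099.
\bibitem{Tissot} B. Tissot, S. Maiti, E. R. Hellebek, and A. S. S{\o}rensen,
arXiv:2511.04488.
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat.
Commun. {\bf 8}, 15043 (2017).
\bibitem{cavity} L.-M. Duan and H. J. Kimble, Phys. Rev. Lett. {\bf 92}, 127902
(2004); K. Nemoto {\em et al.}, Phys. Rev. X {\bf 4}, 031022 (2014).
\bibitem{Pfaff} W. Pfaff {\em et al.}, Science {\bf 345}, 532 (2014).
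\bibitem{Bradley} C. E. Bradley {\em et al.}, Phys. Rev. X {\bf 9}, 031045 (2019).
\bibitem{dominance} K. Tamaki, M. Curty, G. Kato, H.-K. Lo, and K. Azuma, Phys.
Rev. A {\bf 90}, 052314 (2014); K. Maeda, T. Sasaki, and M. Koashi, Nat. Commun.
{\bf 10}, 3140 (2019).
\bibitem{phase} M. Koashi, New J. Phys. {\bf 11}, 045018 (2009); M. Tomamichel,
C. C. W. Lim, N. Gisin, and R. Renner, Nat. Commun. {\bf 3}, 634 (2012).
\bibitem{Hilaire} P. Hilaire, E. Barnes, and S. E. Economou, Quantum {\bf 5},
397 (2021).
\bibitem{squashed} M. Christandl and A. Winter, J. Math. Phys. {\bf 45}, 829
(2004); M. Koashi and A. Winter, Phys. Rev. A {\bf 69}, 022309 (2004).
\bibitem{Wilde} M. M. Wilde, Quantum Inf. Process. {\bf 15}, 4563 (2016).
\end{thebibliography}

\end{document}
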